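\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}

\title{Context-free languages definable in Presburger arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which sets definable in Presburger arithmetic give rise to
context-free languages. There are three main results.

\noindent Theorem 1. The words representing the elements of a set
$X\subseteq\Z^d$ form a context-free language if and only if $X$ is a finite
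union of hyperplanes and half-spaces, each intersected with a coset of a
subgroup of finite index.

\noindent Theorem 2. Fliess's conjecture on commutative context-free
languages is false over four letters.

\noindent Theorem 3. Hilbert's tenth problem over $\Q$ reduces to Ginsburg's
problem of deciding whether a bounded semilinear language is context-free.
\end{abstract}

\maketitle

\section{Introduction}

We consider two old questions about context-free languages whose Parikh
vectors are described by a Presburger formula. One step is phrased with generic points and boxes, as in
\cite{OV}, where Onshuus and Vicar\'ia used them to describe the groups
definable in Presburger arithmetic.

Given $S\subseteq\N^k$ and distinct letters $e_1,\dots,e_k$, let
\[
L(S)=\{e_1^{x_1}\cdots e_k^{x_k}\mid x\in S\}.
\]
Ginsburg and Spanier \cite{GS} showed that $L(S)$ is context-free exactly
when $S$ is a finite union of linear sets with stratified periods.
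\emph{Ginsburg's problem} \cite{Gi}, posed in 1966, asks for an algorithm
deciding whether a given semilinear set $S$ has this property. Such an
algorithm is given in \cite{GS} when $S$ is a single linear set. Leroux,
Penelle and Sutre \cite{LPS} treated the integer points of a polyhedron in
their work on vector addition systems, and Ibarra and Seki \cite{IS} found
several equivalent forms of the general problem.

The second question concerns \emph{commutative} languages, those closed under
rearranging the letters of a word. \emph{Fliess's conjecture} (see
\cite{BBL}) states that a commutative language $L$ over $\{a_1,\dots,a_n\}$
is context-free provided that $L\cap a_{\sigma(1)}^*\cdots a_{\sigma(n)}^*$ is
context-free for every permutation $\sigma$. Beauquier, Blattner and Latteux
\cite{BBL} proved it when the Parikh image of $L$ is a finite union of linear
sets with a common set of periods.

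To our knowledge both questions have remained open for general unions of
linear sets. The next three statements are Theorems \ref{structure} and
\ref{fliess} and Corollary \ref{hilbert}.

\begin{theorem}\label{A}
Let $\Sigma$ be a finite alphabet, $\theta:\Sigma^*\to\Z^d$ a surjective
monoid homomorphism, and $X\subseteq\Z^d$. Then $\theta^{-1}(X)$ is
context-free if and only if $X$ is a finite union of sets of the form
\[
\{y\in c+\Lambda\mid f(y)=m\}\qquad\text{or}\qquad
\{y\in c+\Lambda\mid f(y)\geq m\},
\]
where $c+\Lambda$ is a coset of a subgroup of finite index, $f:\Z^d\to\Z$ is
a homomorphism and $m\in\Z$.
\end{theorem}

\begin{theorem}\label{B}
Fliess's conjecture is false. A counterexample is the set of words
$w\in\{a,b,c,d\}^*$ such that
\[
|w|_a+|w|_b+|w|_c\neq 3|w|_d\qquad\text{or}\qquad |w|_a=|w|_b=|w|_c=|w|_d.
\]
\end{theorem}

\begin{theorem}\label{C}
From a polynomial $F\in\Z[t_1,\dots,t_r]$ one can compute a semilinear set
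$S$ such that $L(S)$ is context-free if and only if $F$ has a zero in $\Q^r$.
\end{theorem}

Theorem \ref{B} settles Fliess's conjecture, with the smallest possible
alphabet. Theorem \ref{C} is a reduction, and does not by itself prove that
Ginsburg's problem is undecidable. It gives that conclusion provided that
Hilbert's tenth problem over $\Q$ is undecidable, which we neither prove nor
assume. On a natural class of instances containing the ones we construct, the
two problems are equivalent (Proposition \ref{converse}).

We phrase a dimension count as in \cite[Section 3]{OV}, by passing to a generic point in a
saturated model. A cell containing such a point contains a whole box around
it, and the box determines a subgroup which is large for reasons of
dimension. We apply this to the linear sets supplied by a grammar. It turns
the existence of an unknown finite decomposition into the existence of a
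single subgroup, whose equations we can control.

Counting dimensions of stratified sets goes back to Liu and Weiner \cite{LW},
and Brough \cite{Br} applied it to word problems of free abelian groups.
Context-free subsets of groups were studied by Herbst \cite{He}. Our encoding
of arithmetic by lines is in the tradition of von Staudt, and Sturmfels
\cite{St} used encodings of this kind to relate Hilbert's tenth problem over
$\Q$ to combinatorial geometry.

Throughout, $\N$ contains $0$, and $\M$ is an $\aleph_1$-saturated elementary
extension of $(\Z,+,<)$. An element of $\M$ is \emph{finite} if it lies in
$\Z$, and \emph{infinite} otherwise.

\section{Preliminaries}

We collect here the results on languages that are needed later. A
\emph{form} is a $\Q$-linear map $\Q^k\to\Q$. The \emph{support} of a form,
or of a vector, is the set of indices at which its coefficient is nonzero.

\subsection{Linear sets and stratification}

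For a finite set $P\subseteq\N^k$ we write $\N P$, $\Z P$ and $\Q P$ for the
monoid, the group and the vector space that it generates. A \emph{linear set}
is a set $c+\N P$ with $c\in\N^k$, and the elements of $P$ are its
\emph{periods}. A \emph{semilinear set} is a finite union of linear sets.

\begin{definition}
Two subsets of $\{1,\dots,k\}$ \emph{cross} if there are $i<j<l<m$ with $i,l$
in one of them and $j,m$ in the other. A finite set $P\subseteq\N^k$ is
\emph{stratified} if the support of each of its elements has size at most
two, and no two of these supports cross. A list of forms is
\emph{noncrossing} if the forms are nonzero, their supports are pairwise
disjoint, and no two of these supports cross.
\end{definition}

Both parts of the next statement are in \cite{GS}; see also
\cite[Chapter 5]{Gi}.

\begin{fact}\label{gs}
Let $S\subseteq\N^k$.
\begin{enumerate}
\item $S$ is semilinear if and only if it is definable in Presburger
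arithmetic, and one can pass effectively between the two descriptions.
\item $L(S)$ is context-free if and only if $S$ is a finite union of linear
sets, each with a stratified set of periods.
\end{enumerate}
\end{fact}

\begin{lemma}\label{annihilator}
If $P\subseteq\N^k$ is stratified, then the space of forms vanishing on $P$
has a noncrossing basis.
\end{lemma}

\begin{proof}
Consider the graph on $\{1,\dots,k\}$ whose edges are the two-element
supports of members of $P$. Each $p\in P$ is supported in one connected
component. So the space in question is the direct sum, over the components
$C$, of the spaces of forms which vanish on $P$ and are supported in $C$. If
$p\in P$ has support $\{i,j\}$ and $g(p)=0$, then each of the coefficients
$g_i,g_j$ determines the other. Hence every summand has dimension at most
one.

It remains to see that distinct components $C,D$ do not cross. Suppose that
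$i<j<l<m$ with $i,l\in C$ and $j,m\in D$. A path from $i$ to $l$ contains an
edge $\{r,s\}$, $r<s$, with exactly one endpoint in the interval $(j,m)$.
Then exactly one of $j,m$ lies in $(r,s)$, so a path from $j$ to $m$ contains
an edge with exactly one endpoint in $(r,s)$. These two edges are disjoint
and they cross, a contradiction.
\end{proof}

\subsection{One-counter languages}

A \emph{one-counter language} is a language accepted by a nondeterministic
finite automaton with one counter that can be tested for zero. Such languages
are context-free. For the following closure properties see \cite{Be}.

\begin{fact}\label{closure}
The context-free languages and the one-counter languages are both closed
under finite unions, concatenation, inverse homomorphisms and intersection
with regular languages.
\end{fact}

If the letters are given integer weights and $m\in\Z$, then the words of total
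weight equal to $m$ form a one-counter language: the automaton keeps the
absolute value of the running total in the counter and its sign in the state.
The same holds for total weight different from $m$, or at least $m$.

\begin{lemma}\label{intervals}
Partition $\{1,\dots,k\}$ into intervals $J_1,\dots,J_r$. For each $h$ let
$g_h$ be a form, possibly zero, supported in $J_h$, and impose one of the
conditions $g_h(x)=0$ or $g_h(x)\neq0$. If $S\subseteq\N^k$ is defined by the
conjunction of these conditions, then $L(S)$ is one-counter.
\end{lemma}

\begin{proof}
After clearing denominators, each condition defines a one-counter sublanguage
of $\prod_{j\in J_h}e_j^*$, and $L(S)$ is the concatenation of these.
\end{proof}

\section{Context-free sets are locally cosets}\label{local}

In this section we fix $k\geq1$ and a homomorphism $\pi:\Z^k\to\Z^d$ such
that
\[
\pi(\N^k)=\Z^d.
\]
We use the same letter for its extensions to $\Q^k$ and $\M^k$, and we denote
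by $E$ its kernel in $\Q^k$.

\subsection{Generic points and boxes}

\begin{definition}
Let $y\in\Z^d$. A point $a\in\M^k$ with nonnegative coordinates is
\emph{generic in the fibre over $y$} if $\pi(a)=y$ and every form $g$ with
integer coefficients for which $g(a)$ is finite vanishes on $E$.
\end{definition}

These are the dim-generic points of the fibre in the sense of \cite{OV}.

\begin{lemma}\label{generic}
For every $y\in\Z^d$ there is a generic point in the fibre over $y$.
\end{lemma}

\begin{proof}
Write $\mathbf 1=(1,\dots,1)$ and choose $v\in\N^k$ with
$\pi(v)=-\pi(\mathbf 1)$. Then $u_1=\mathbf 1+v$ lies in $E$ and has positive
coordinates. Extend it to a basis of $E$ consisting of integer vectors. By
adding multiples of $u_1$ to the other vectors we obtain a basis
$u_1,\dots,u_r$ contained in $\N^k$.

Choose $b\in\N^k$ with $\pi(b)=y$. By saturation there are positive infinite
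$t_1,\dots,t_r\in\M$ with $t_{i+1}>nt_i$ for all $n\in\N$ and $i<r$. Put
$a=b+\sum_i t_iu_i$. For an integer form $g$, the element
$g(a)=g(b)+\sum_i g(u_i)t_i$ is finite only if every $g(u_i)$ is zero.
\end{proof}

Suppose that $a=c+\sum_{p\in P}m_pp$ lies in the interpretation in $\M$ of a
linear set $c+\N P$. The infinite coefficients $m_p$ can be moved in both
directions, and this gives a box around $a$ inside the linear set. When $a$
is generic, the box contains all directions of the fibre and its edges
generate a group.

\begin{lemma}\label{box}
Let $a$ be generic in the fibre over $y$. Suppose that
$a=c+\sum_{p\in P}m_pp$, where $c\in\N^k$, $P\subseteq\N^k$ is finite, and
the $m_p\in\M$ are nonnegative. Let
$I=\{p\in P\mid m_p\text{ is infinite}\}$. Then:
\begin{enumerate}
\item $E\subseteq\Q I$.
\item $\pi(\N I)=\pi(\Z I)$.
\item $y\in\pi(c+\N P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
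Let $c'=c+\sum_{p\notin I}m_pp$. This is a standard element of $c+\N P$, and
$a=c'+\sum_{p\in I}m_pp$. If an integer form $g$ vanishes on $I$, then
$g(a)=g(c')$ is finite, so $g$ vanishes on $E$. This proves (1).

The system
\[
\sum_{p\in I}z_p\,\pi(p)=y-\pi(c')
\]
has standard coefficients, and it has a solution in $\M$ whose entries are
positive and infinite. By elementarity, for every $B\in\N$ it has a solution
in $\N$ with all entries greater than $B$. Any such solution gives (3). Now
take two solutions $z,z'$ in $\N$ with $z'_p>z_p$ for all $p\in I$. Then
\[
\sum_{p\in I}(z'_p-z_p)\pi(p)=0
\]
with all coefficients at least $1$. Hence $-\pi(p)\in\pi(\N I)$ for every
$p\in I$, which is (2).
\end{proof}

\subsection{From a box to a subgroup}

\begin{proposition}\label{cosets}
Let $X\subseteq\Z^d$ and $S=\pi^{-1}(X)\cap\N^k$, and assume that $L(S)$ is
context-free. Then $X$ is a finite union of Presburger definable sets $Y$,
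for each of which there are an integer $N\geq1$ and forms $f_1,\dots,f_r$ on
$\Q^d$, with $r\geq0$, such that:
\begin{enumerate}
\item The list $f_1\circ\pi,\dots,f_r\circ\pi$ is noncrossing.
\item $Y+Nz=Y$ for every $z\in\Z^d$ with $f_1(z)=\dots=f_r(z)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Fact \ref{gs}, $S$ is a finite union of linear sets with stratified
periods. Let $y\in X$, and let $a$ be generic in the fibre over $y$. Every
point of $\N^k$ in this fibre belongs to one of the linear sets. This is a
first-order statement, so $a$ belongs to the interpretation in $\M$ of one of
them, say $c+\N P$. Let $I\subseteq P$ be as in Lemma \ref{box}, and put
$Y=\pi(c+\N P)$. Then $y\in Y\subseteq X$, and only finitely many sets $Y$
arise as $y$ varies. Moreover, $Y$ is closed under adding elements of
$\pi(\N I)$, so it is invariant under the group $\pi(\Z I)$.

Since $I$ is stratified, Lemma \ref{annihilator} gives a noncrossing basis
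$g_1,\dots,g_r$ of the forms vanishing on $I$. They vanish on $E$, so
$g_i=f_i\circ\pi$ for some forms $f_i$ on $\Q^d$. This is (1).

Let $N$ be the index of $\Z I$ in $\Q I\cap\Z^k$, which is finite. Suppose
that all $f_i$ vanish at $z\in\Z^d$, and write $z=\pi(x)$ with $x\in\Z^k$.
Then all $g_i$ vanish at $x$, so $x\in\Q I$ and $Nx\in\Z I$. Thus
$Nz\in\pi(\Z I)$, which gives (2).
\end{proof}

\begin{corollary}\label{subspace}
Let $X\subseteq\Q^d$ be a Boolean combination of linear subspaces with
$0\in X$, and let $S=\pi^{-1}(X)\cap\N^k$. If $L(S)$ is context-free, then
there are forms $f_1,\dots,f_r$ on $\Q^d$ whose common kernel is contained in
$X$ and for which $f_1\circ\pi,\dots,f_r\circ\pi$ is noncrossing.
\end{corollary}

\begin{proof}
Apply Proposition \ref{cosets} to $X\cap\Z^d$ and take a set $Y$ containing
$0$. Every vector in the common kernel of the corresponding forms has a
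positive multiple in $Y$, and $X$ is invariant under multiplication by
nonzero rationals.
\end{proof}

\section{Characterizing context-free subsets of $\Z^d$}

\subsection{Hyperplanes and half-spaces}

Call a subset of $\Z^d$ \emph{basic} if it has one of the two forms displayed
in Theorem \ref{A}.

\begin{theorem}\label{structure}
Let $\Sigma$ be a finite alphabet, $\theta:\Sigma^*\to\Z^d$ a surjective
monoid homomorphism, and $X\subseteq\Z^d$. The following are equivalent:
\begin{enumerate}
\item $X$ is a finite union of basic sets.
\item $\theta^{-1}(X)$ is one-counter.
\item $\theta^{-1}(X)$ is context-free.
\end{enumerate}
\end{theorem}

\begin{proof}
The preimage of a coset of a subgroup of finite index is regular, and
$f\circ\theta$ is the total weight for an assignment of integer weights to
the letters. So (1) implies (2) by Fact \ref{closure}. Clearly (2) implies
(3).

Assume (3). We may suppose that $d\geq1$. Write $\Sigma=\{a_1,\dots,a_n\}$,
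put $k=2n$, and define
\[
\pi(x)=\sum_{i=1}^n(x_i+x_{n+i})\,\theta(a_i).
\]
Then $\pi(\N^k)=\Z^d$. Let $S=\pi^{-1}(X)\cap\N^k$, and let $h$ be the
homomorphism sending both $e_i$ and $e_{n+i}$ to $a_i$. The language
\[
L(S)=h^{-1}\bigl(\theta^{-1}(X)\bigr)\cap e_1^*\cdots e_{2n}^*
\]
is context-free. It is enough to show that each set $Y$ given by Proposition
\ref{cosets} is a finite union of basic sets.

The support of a nonzero form $f\circ\pi$ contains a pair $\{i,n+i\}$ with
$i\leq n$. Any two distinct pairs of this kind cross, because $i<j\leq n$
implies $i<j<n+i<n+j$. So $r\leq1$ in Proposition \ref{cosets}. Consequently
there are a surjective homomorphism $f:\Z^d\to\Z$, with kernel $K$, and an
integer $N\geq1$ such that $Y+NK=Y$.

Choose $v\in\Z^d$ with $f(v)=1$ and a finite set $R$ of representatives of
$K/NK$. For $z\in R$ let $A_z=\{t\in\Z\mid z+tv\in Y\}$. Then
\[
Y=\bigcup_{z\in R}\,(z+NK+A_zv).
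\]
Each $A_z$ is Presburger definable, so it is a finite union of singletons
$\{t\}$ and progressions $t+q\N$ with $q\in\Z\setminus\{0\}$. A singleton
contributes the set
\[
\{y\in z+tv+N\Z^d\mid f(y)=t\}.
\]
A progression contributes the set
\[
\{y\in z+tv+(NK+\Z qv)\mid qf(y)\geq qt\}.
\]
Both are basic.
\end{proof}

\subsection{Fliess's conjecture is false}

\begin{theorem}\label{fliess}
Let $L\subseteq\{a,b,c,d\}^*$ be the commutative language of Theorem \ref{B}.
For every ordering $a_1,a_2,a_3,a_4$ of the four letters,
$L\cap a_1^*a_2^*a_3^*a_4^*$ is one-counter. However, $L$ is not
context-free.
\end{theorem}

\begin{proof}
Fix an ordering. For $w=a_1^{x_1}a_2^{x_2}a_3^{x_3}a_4^{x_4}$ write
$g(x)=|w|_a+|w|_b+|w|_c-3|w|_d$. We claim that
\[
w\in L\quad\Longleftrightarrow\quad
g(x)\neq0\ \text{ or }\ (x_1=x_2\text{ and }x_3=x_4).
\]
The forward implication is clear. For the converse, suppose that $x_1=x_2$
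and $x_3=x_4$. Wherever the letter $d$ stands in the ordering, we have
$g(x)=\pm2(x_1-x_3)$. So either $g(x)\neq0$ or all four exponents are equal,
and $w\in L$ in both cases. The first assertion now follows from Lemma
\ref{intervals} and Fact \ref{closure}.

Let $\theta:\{a,b,c,d\}^*\to\Z^3$ send $a,b,c$ to the standard basis and $d$
to $(-1,-1,-1)$. It is surjective, and $L=\theta^{-1}(X)$ for
\[
X=\{y\in\Z^3\mid y_1+y_2+y_3\neq0\}\cup\{0\}.
\]
A basic set containing $0$ contains a subgroup of rank at least two, namely
$\Lambda\cap\ker f$. Such a subgroup has a nonzero element with
$y_1+y_2+y_3=0$, so it is not contained in $X$. Thus $X$ is not a union of
basic sets, and $L$ is not context-free by Theorem \ref{structure}.
\end{proof}

\begin{remark}
Four letters are needed. By \cite{BBL}, the conjecture holds for commutative
languages whose Parikh image is a linear set. Let $L$ satisfy the hypothesis
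of the conjecture over at most three letters. By Fact \ref{gs}, its Parikh
image is a finite union of linear sets with stratified periods. No crossing
is possible among three indices, so the periods remain stratified after any
permutation of the coordinates. Hence each of these linear sets is the Parikh
image of a commutative context-free language, and $L$ is the union of these
languages.
\end{remark}

\section{Ginsburg's problem encodes rational points}

We will arrange that the subspace in Corollary \ref{subspace} contains a line
in each of several coordinate planes. The slopes of these lines will be the
unknowns of a system of polynomial equations.

\subsection{Equations as conditions on lines}

An \emph{elementary system} in the unknowns $s_1,\dots,s_n$ is a finite set
of equations of the four kinds in the left column below, where $c\in\Z$ and
the indices $i,j,l$ within an equation are distinct. To each equation we
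attach the condition on
$(\alpha_1,\beta_1,\dots,\alpha_n,\beta_n)\in(\Q^2)^n$ in the right column.
\[
\begin{array}{l@{\qquad\quad}l}
s_i=c & \beta_i=c\alpha_i\\[2pt]
s_i=s_j & \alpha_i\neq\alpha_j\ \vee\ \beta_i=\beta_j\\[2pt]
s_i+s_j=s_l & \alpha_i\neq\alpha_l\ \vee\ \alpha_j\neq\alpha_l\ \vee\
 \beta_i+\beta_j=\beta_l\\[2pt]
s_is_j=s_l & \alpha_i\neq\alpha_l\ \vee\ \alpha_j\neq\beta_i\ \vee\
 \beta_j=\beta_l
\end{array}
\]
For every $i\leq n$ we add the condition $\alpha_i\neq0\vee\beta_i=0$. We
call all these conditions the \emph{tests} of the system and list them as
$T_1,\dots,T_m$. Each test is a disjunction of homogeneous linear equations
and inequations.

\begin{lemma}\label{lines}
An elementary system has a rational solution if and only if there are
one-dimensional subspaces $\ell_1,\dots,\ell_n$ of $\Q^2$ such that every
test holds at every point of $\ell_1\times\dots\times\ell_n$.
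\end{lemma}

\begin{proof}
Given a solution $s$, let $\ell_i$ be the line $\beta_i=s_i\alpha_i$.
Consider the test of an equation $s_is_j=s_l$. If $\alpha_i=\alpha_l$ and
$\alpha_j=\beta_i$, then
\[
\beta_j=s_j\alpha_j=s_js_i\alpha_i=s_l\alpha_l=\beta_l .
\]
For an equation $s_i+s_j=s_l$, if $\alpha_i=\alpha_j=\alpha_l$ then
$\beta_i+\beta_j=(s_i+s_j)\alpha_l=\beta_l$. The remaining tests are
immediate.

Conversely, suppose that the lines are given. The test
$\alpha_i\neq0\vee\beta_i=0$ shows that $\ell_i$ has an equation
$\beta_i=s_i\alpha_i$ with $s_i\in\Q$. So the coordinates $\alpha_i$ can be
chosen freely on $\ell_1\times\dots\times\ell_n$. Taking them all equal to
$1$, we see that $s$ satisfies the equations of the first three kinds. For an
equation of the fourth kind, take $\alpha_i=\alpha_l=1$ and $\alpha_j=s_i$.
\end{proof}

\subsection{The language attached to a system}

Fix an elementary system with $n$ unknowns and $m$ tests. Lemma
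\ref{intervals} lets a counter automaton check one test, but does not apply
to their conjunction. We therefore give each test $T_j$ two more coordinates
$(\gamma_j,\delta_j)$, which serve to switch it on. Put $d=2(n+m)$, and
regard $\Q^d$ as the direct sum of $n$ planes with coordinates
$(\alpha_i,\beta_i)$ and $m$ planes with coordinates $(\gamma_j,\delta_j)$.
Define
\begin{align*}
X_1&=\{\gamma_1=\dots=\gamma_m=0\text{ and }(\alpha_i,\beta_i)\neq(0,0)
 \text{ for some }i\},\\
X_2&=\{\text{for some }j,\ \gamma_j\neq0\text{ and }T_j\text{ holds}\},\\
X&=\{0\}\cup X_1\cup X_2 .
\end{align*}

Let $k=3(n+m)$, and split $\{1,\dots,k\}$ into consecutive triples, one for
each plane, with those of the unknowns first. Define $\pi:\Z^k\to\Z^d$ by
sending each triple of coordinates to its plane by
\[
(u,v,w)\longmapsto(v-u,\ w-v).
\]
Then $\pi(\N^k)=\Z^d$. For $Y\subseteq\Q^d$ we abbreviate
$L(\pi^{-1}(Y)\cap\N^k)$ to $L[Y]$.

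\begin{lemma}\label{easy}
The language $L[X_1\cup X_2]$ is one-counter.
\end{lemma}

\begin{proof}
Partition the indices into the interval $\{1,\dots,3n\}$ and the remaining
$m$ triples. After expanding the disjunctions, $\pi^{-1}(X_1\cup X_2)$
becomes a finite union of sets, each defined by at most one linear equation
or inequation on each interval. Now apply Lemma \ref{intervals} and Fact
\ref{closure}.
\end{proof}

So everything depends on whether the origin can be added.

\begin{theorem}\label{reduction}
The following are equivalent:
\begin{enumerate}
\item The elementary system has a rational solution.
\item $L[X]$ is one-counter.
\item $L[X]$ is context-free.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $s$ be a rational solution, and put
\[
W=\{\beta_i=s_i\alpha_i\text{ for all }i,\text{ and }\delta_j=0
 \text{ for all }j\}.
\]
This imposes one equation on each triple, so $L[W]$ is one-counter by Lemma
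\ref{intervals}. By the proof of Lemma \ref{lines}, all tests hold on $W$.
Hence a point of $W$ with some $\gamma_j\neq0$ lies in $X_2$. At any other
point of $W$ all $\gamma_j$ and $\delta_j$ vanish, so the point is $0$ or
lies in $X_1$. Therefore $X=W\cup X_1\cup X_2$, and (2) follows from Lemma
\ref{easy}. Clearly (2) implies (3).

Assume (3). Let $f_1,\dots,f_r$ be given by Corollary \ref{subspace}, and let
$V\subseteq X$ be their common kernel.

\smallskip
\noindent\emph{Claim.} $V$ contains a nonzero vector of each of the $n+m$
planes.

\smallskip
The coefficients of $f_h\circ\pi$ on a triple add up to zero. So if $f_h$
does not vanish on a given plane, then the support of $f_h\circ\pi$ contains
at least two of the three corresponding indices. The supports are pairwise
disjoint, so this happens for at most one $h$. Thus $V$ meets the plane in
the solution set of at most one linear equation, which proves the claim.

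\smallskip
For each $i\leq n$ choose a one-dimensional subspace $\ell_i\subseteq V$ of
the plane $(\alpha_i,\beta_i)$. Fix $j\leq m$, and choose a nonzero vector
$v\in V$ in the plane $(\gamma_j,\delta_j)$. It lies in $X$. It is not in
$X_1$, since its $\alpha$ and $\beta$ coordinates vanish. So $v\in X_2$, and
$\gamma_j(v)\neq0$.

Now let $y\in\ell_1\oplus\dots\oplus\ell_n$. The point $y+v$ lies in
$V\subseteq X$. At this point $\gamma_j$ is nonzero and all other $\gamma$
coordinates vanish. It must therefore lie in $X_2$ with witness $j$, so $T_j$
holds at $y$. As $j$ and $y$ were arbitrary, Lemma \ref{lines} gives (1).
\end{proof}

\begin{corollary}\label{hilbert}
The problem of deciding whether a polynomial with integer coefficients has a
rational zero is many-one reducible to each of the following:
\begin{enumerate}
\item Given a semilinear set $S$, decide whether $L(S)$ is context-free.
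\item Given two one-counter automata accepting sublanguages of
$e_1^*\cdots e_k^*$, decide whether the intersection of their languages is
context-free.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{translation}, the polynomial can be replaced by an elementary
system. The set $S=\pi^{-1}(X)\cap\N^k$ is given by an explicit Presburger
formula, so Fact \ref{gs} and Theorem \ref{reduction} give (1).

For (2), let $W_1$ be the subspace on which all $\alpha_i$ and $\gamma_j$
vanish, and $W_2$ the one on which all $\beta_i$ and $\delta_j$ vanish. Then
$W_1\cap W_2=\{0\}$, so
\[
L[X]=L[W_1\cup X_1\cup X_2]\cap L[W_2\cup X_1\cup X_2].
\]
Both languages on the right are one-counter by Lemmas \ref{intervals} and
\ref{easy}, whose proofs construct the automata.
\end{proof}

\subsection{A converse}

For instances of the kind just constructed, the existence of rational points
is the only difficulty.

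\begin{proposition}\label{converse}
Let $\pi$ be as in Section \ref{local}, and let $X\subseteq\Q^d$ be a Boolean
combination of linear subspaces such that $0\in X$ and $L[X\setminus\{0\}]$
is context-free. Then $L[X]$ is context-free if and only if there are forms
as in Corollary \ref{subspace}. Moreover, from $\pi$ and $X$ one can compute
a polynomial with integer coefficients which has a rational zero if and only
if such forms exist.
\end{proposition}

\begin{proof}
The forms are necessary by Corollary \ref{subspace}. Suppose that they exist,
and let $V$ be their common kernel. Since $X=(X\setminus\{0\})\cup V$, it
suffices to show that $L[V]$ is context-free.

Let $C_h$ be the support of $f_h\circ\pi$. A pushdown automaton passes
through the indices $1,\dots,k$ in order. It opens a new counter on top of
its stack on reaching $\min C_h$. After $\max C_h$ it checks that this
counter is zero and removes it. If $j\in C_h$ and
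$\min C_h<\min C_{h'}<j$, then $\max C_{h'}<j$, because the supports are
disjoint and do not cross. So the counter of $C_h$ is on top whenever a
letter $e_j$ with $j\in C_h$ is read, and it can accumulate a fixed integer
multiple of $f_h\circ\pi$. This automaton accepts $L[V]$.

For the last assertion, note that $r\leq k$. A finite system of rational
linear equations and inequations has a rational solution if and only if it
has a real one. So for rational forms the inclusion $V\subseteq X$ may be
tested over $\R$. The requirements on the coefficients of $f_1,\dots,f_r$ are
therefore expressed by a formula of the ordered field $\R$, which can be made
quantifier-free by Tarski's theorem. Over $\Q$, the condition $t\geq0$ says
that $t$ is a sum of four squares, and $t\neq0$ says that $tt'=1$ for some
$t'$. Using products for disjunctions and sums of squares for conjunctions,
we arrive at a single polynomial equation.
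\end{proof}

\appendix

\section{Translation between polynomials and elementary systems}

The following reduction is standard. We include it because Lemma \ref{lines}
requires the indices within each equation to be distinct.

\begin{lemma}\label{translation}
From $F\in\Z[t_1,\dots,t_r]$ one can compute an elementary system which has a
rational solution if and only if $F$ has a rational zero.
\end{lemma}

\begin{proof}
Write $F$ as a term built from the variables and integer constants by binary
sums and products. Introduce an unknown for each variable $t_i$, and a
further unknown $s_\nu$ for each node $\nu$ of the tree of this term.

If $\nu$ is a leaf, add the equation $s_\nu=c$ or $s_\nu=t_i$, according to
its label. If $\nu$ has children $\lambda$ and $\mu$, add
$s_\lambda+s_\mu=s_\nu$ or $s_\lambda s_\mu=s_\nu$, according to its
operation. Finally add $s_\rho=0$, where $\rho$ is the root.

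The unknowns within each equation are distinct. For any rational values of
the $t_i$, the equations other than the last have exactly one solution, and
in it $s_\rho=F(t_1,\dots,t_r)$.
\end{proof}

\end{document}
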